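\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newcommand{\exc}{\operatorname{exc}}

\title{Pairs at distance $k$ in graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tyomkyn and Uzzell asked how many pairs of vertices at distance $k$ a graph of order $n$ can have. For all $k$ larger than an absolute constant, we find the exact answer for \emph{every} $n$, under any bound on the number of vertices pairwise at distance $k$. For $n\ne k+2$ we also determine the extremal distance graphs. For every fixed $k\ge4$ we show that brooms give the correct coefficient of $n^{3/2}$, while for $k=3$ they do not.
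\end{abstract}

\section{Introduction}

Bollob\'as and Tyomkyn~\cite{BT} proved that, among trees of a given order, the number of pairs at distance $k$ is largest for a so-called broom. Tyomkyn and Uzzell~\cite{TU} then raised the problem for arbitrary graphs.

\begin{question}
How many pairs of vertices at distance exactly $k$ can a graph of order $n$ have?
\end{question}

We use their terminology. Two vertices at distance $k$ in $G$ are \emph{$k$-neighbours} and form a \emph{$k$-distance}. The $k$-distances are the edges of a graph $G_k$ on $V(G)$, and $G$ is \emph{$k$-isomorphic} to $H$ if $G_k\cong H_k$.

Let $k\ge3$ and $\rho=\lfloor (k-1)/2\rfloor$. To build a \emph{$t$-broom}, start from $t\ge2$ disjoint paths on $\rho$ vertices each. If $k$ is odd, join their first vertices to each other; if $k$ is even, join them to one new vertex. So far we have used $c(t)$ vertices, where $c(t)=\rho t$ for odd $k$ and $c(t)=\rho t+1$ for even $k$. Attach all other vertices as leaves to the last vertices of the paths. The broom is \emph{balanced} if the leaves are shared out as evenly as possible.

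Write $T_t(m)$ for the number of edges of the $t$-partite Tur\'an graph of order $m$, with $T_t(m)=0$ for $m\le0$. The distance-$k$ graph of a balanced $t$-broom is a Tur\'an graph together with $c(t)$ isolated vertices. Thus the best broom with at most $\tau$ paths has
\[
b_\tau(n)=\max_{2\le t\le\tau}T_t\bigl(n-c(t)\bigr)
\]
$k$-distances. We allow $\tau=\infty$.

Three conjectures are made in~\cite{TU}. The first says that $e(G_k)\le b_\infty(n)$ when $n$ is large in terms of $k$. The second says that $e(G_k)\le b_\tau(n)$ when $\omega(G_k)\le\tau$ and $n$ is large in terms of $k$ and $\tau$. The third says that for $\tau=2$ and $k\ge4$ no largeness is needed, and that for $k=3$ it suffices to have $n\ge8$.

Tyomkyn and Uzzell proved the case $\tau=2$ for large $k$ and $n\ge n_0(k)$. He, Salia, Tompkins and Zhu~\cite{HSTZ} proved the bound for $\tau=2$, $k=3$ and $n\ge18$. They also solved the analogous problem for $k=2$, on which Li, Ma, Shi and Yue~\cite{LMSY} had made partial progress.

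Our main result places no restriction on $n$ or $\tau$. Once $k$ is large, it answers the Question in full.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$, all $n>k$ and all $2\le\tau\le\infty$. If $G$ has order $n$ and $\omega(G_k)\le\tau$, then
\[
e(G_k)\le b_\tau(n).
\]
If equality holds and $n\ne k+2$, then $G$ is $k$-isomorphic to a balanced $t$-broom for some $t\le\tau$.
\end{theorem}

The exception is necessary, since the path on $k+2$ vertices has two disjoint $k$-distances. Here are two special cases. The first is the bound of the third conjecture for large $k$. The second concerns distances comparable to the order of the graph.

\begin{corollary}
\textup{(i)} If $n>k\ge k_0$, $G$ has order $n$ and $G_k$ is triangle-free, then $e(G_k)\le(n-k+1)^2/4$.

\textup{(ii)} Fix $0<\alpha<1$ and let $k=\lfloor\alpha n\rfloor$. The maximum of $e(G_k)$ over graphs of order $n$ is
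\[
\bigl(1+o(1)\bigr)\frac{n^2}{2}\max_{2\le t\le 2/\alpha}\Bigl(1-\frac1t\Bigr)\Bigl(1-\frac{\alpha t}{2}\Bigr)^2 .
\]
\end{corollary}

For fixed $k$ almost all pairs can be at distance $k$, so the interest lies in the second term. A short calculation gives $b_\infty(n)=n^2/2-\sqrt{2\rho}\,n^{3/2}+O(n)$. We show that this coefficient is the right one precisely when $k\ge4$.

\begin{theorem}\label{asym}
For each fixed $k\ge4$, the maximum of $e(G_k)$ over graphs of order $n$ is
\[
\frac{n^2}{2}-\sqrt{2\rho}\;n^{3/2}+O\bigl(n^{7/5}\log n\bigr).
\]
\end{theorem}

\begin{theorem}\label{three}
For every large $n$ there is a graph $G$ of order $n$ with
\[
e(G_3)\ge\frac{n^2}{2}-\frac23\bigl(3^{1/4}+3^{-1/4}\bigr)n^{3/2}-O(n\log n).
\]
\end{theorem}

The coefficient here is $1.383\ldots<\sqrt2$, so the first conjecture is false for $k=3$. We do not obtain an exact result for $4\le k<k_0$, and we do not determine the true coefficient for $k=3$.

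\section{Preliminaries}\label{prelim}

We write $V=V(G)$, and distances are always measured in $G$. Let $\deg(v)$ be the number of $k$-neighbours of $v$, and put
\[
L(v)=n-\deg(v),\qquad \deg(X)=\sum_{v\in X}\deg(v).
\]
A pair of distinct vertices that is not a $k$-distance is \emph{missing}, and $e(X)$ is the number of $k$-distances inside $X$. Let $B_r(x)$ be the ball of radius $r$ about $x$, and let $B(x)=B_\rho(x)$. Since $2\rho<k$, the ball $B(x)$ contains no $k$-distance, and it is disjoint from $B(y)$ whenever $y$ is a $k$-neighbour of $x$.

We start with some properties of $b=b_\tau$. Note that $k-1\le c(t)\le kt/2$. Set
\[
\lambda(m)=\max\bigl\{\sqrt{km},\,m/\tau\bigr\}.
\]

\begin{lemma}\label{broom}
The function $b$ is convex, $b(k)=0$, and $0\le b(m+1)-b(m)\le m$ for $m\ge0$. For $m>k$,
\[
b(m)\ge\frac{(m-k)^2}{4},\qquad b(m)\ge\frac{m^2}{2}-2\lambda(m)m,\qquad b(m+1)-b(m)\ge m-4\lambda(m).
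\]
\end{lemma}

\begin{proof}
For $r\ge0$ we have
\begin{equation}\label{turan}
T_t(r+1)-T_t(r)=r-\lfloor r/t\rfloor,\qquad \binom r2-\frac{r^2}{2t}\le T_t(r)\le\Bigl(1-\frac1t\Bigr)\frac{r^2}{2}.
\end{equation}
The first sentence of the lemma follows, as a maximum of convex functions is convex. For the first displayed bound take $t=2$. For the second take $t=\min\{\tau,\lceil\sqrt{m/k}\,\rceil\}$, so that $c(t)\le\sqrt{km}$ and $m/t\le\lambda(m)$. For the third, let $t$ attain $b(m)$ and put $r=m-c(t)$. Then
\[
b(m+1)-b(m)\ge(1-1/t)r\ge 2b(m)/r\ge 2b(m)/m.\qedhere
\]
\end{proof}

The next lemma proves Theorem~\ref{main} when $n$ is close to $k$.

\begin{lemma}\label{small}
If $k<n\le4k/3$, then $e(G_k)\le\lfloor(n-k+1)^2/4\rfloor$. If equality holds and $n\ne k+2$, then $G$ is $k$-isomorphic to the balanced $2$-broom.
\end{lemma}

\begin{proof}
We may assume that there is a geodesic $v_0\dots v_k$. It omits $p=n-k-1$ vertices, and $k-2p-1>p$. So for some $i$ with $p+1\le i\le k-p-1$, the only vertex at distance $i$ from $v_0$ is $v_i$. Let $X$ and $Y$ be the sets of vertices at distance less than $i$ and at finite distance more than $i$ from $v_0$. Each of $X\cup\{v_i\}$ and $Y\cup\{v_i\}$ is connected and has at most $k$ vertices, and the other components of $G$ are smaller. Hence every $k$-distance joins $X$ to $Y$ through $v_i$.

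Let $\alpha_j$ and $\beta_j$ count the vertices of $X$ and of $Y$ at distance $j$ from $v_i$. They are positive for $1\le j\le a$ and $1\le j\le a'$ respectively, and zero beyond, where $a,a'<k$. Then $e(G_k)=\sum_{j=k-a'}^{a}\alpha_j\beta_{k-j}$, a sum of $h=a+a'-k+1$ terms. At least $1+(k-a'-1)+(k-a-1)=k-h$ vertices are counted by none of the $2h$ factors, so the factors add up to at most $n-k+h$.

For positive integers, $\alpha\beta+\alpha'\beta'\le(\alpha+\alpha'-1)(\beta+\beta'-1)+1$. Using this $h-1$ times gives
\[
e(G_k)\le h-1+\bigl\lfloor(n-k+2-h)^2/4\bigr\rfloor,\qquad n-k+2-h\ge2 .
\]
Since $\lfloor x^2/4\rfloor-\lfloor(x-1)^2/4\rfloor=\lfloor x/2\rfloor$, the bound follows. For $n\ne k+2$, equality forces $h=1$ and a balanced complete bipartite graph on $n-k+1$ vertices.
\end{proof}

Until the end of Section~\ref{proofmain} we fix $C=10^9$ and $\varepsilon=10^{-14}$, and assume that $k$ is large. Call a vertex $x$ \emph{narrow} if $B_{\rho-1}(x)$ does not contain $Ck$ vertices at pairwise distance at least $3$. Part (i) below adapts the harmonic-sum argument of~\cite[Section 3]{TU}.

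\begin{lemma}\label{narrow}
Let $x$ and $u$ be vertices.
\begin{enumerate}
\item[\textup{(i)}] If $x$ is narrow, then $u$ has at most $\varepsilon k$ $k$-neighbours on any geodesic of length at most $k/2$ starting at $x$.
\item[\textup{(ii)}] If $x$ is not narrow, then at least $Ck$ vertices of $B(x)$ are not $k$-neighbours of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that there are more. At least $\varepsilon k/2$ of them lie within distance $\rho-1-\varepsilon k/4$ of $x$. For each $j$ with $1\le j\le\varepsilon k/12$, select at least $\varepsilon k/(18j)$ of these at pairwise distance at least $6j+3$, and move each of them $3j$ steps along a geodesic towards $u$. The resulting vertices lie in $B_{\rho-1}(x)$, at distance $k-3j$ from $u$. Any two of them, from the same or from different values of $j$, are at distance at least $3$. There are at least $(\varepsilon k/18)\ln(\varepsilon k/12)\ge Ck$ in total, a contradiction.

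(ii) Take $Ck$ vertices of $B_{\rho-1}(x)$ at pairwise distance at least $3$. Move those that are $k$-neighbours of $u$ one step towards $u$. They remain distinct and stay in $B(x)$.
\end{proof}

Finally, we keep track of the loss in the classical clique-removal proof of Tur\'an's theorem. Let $A\subseteq V$. For a clique $Q$ of $G_k[A]$, let $m_Q(u)$ be the number of vertices of $Q$ that are not $k$-neighbours of $u$. The \emph{excess} of $Q$ is
\[
\exc(Q)=\sum_{u\in A}\max\{m_Q(u)-1,0\}.
\]

\begin{lemma}\label{peel}
Suppose that $\omega(G_k[A])\le t$, and let $s=|A|/t$. There are a clique $Q$ of $G_k[A]$ and an integer $j\ge0$ such that $|Q|\ge t-j$ and
\[
T_t(|A|)-e(A)\ge\frac{s}{4}\exc(Q),\qquad T_t(|A|)-e(A)\ge\frac{js^2-t}{8}.
\]
\end{lemma}

\begin{proof}
Partition $A$ into cliques $Q_1,Q_2,\dots$ of $G_k$, each of maximum size among the vertices not yet used. For $1\le i\le t$ let $s_i$ be the number of these cliques of size at least $i$.

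Let $a<a'$. Every vertex of $Q_{a'}$ has $m_{Q_a}\ge1$. At least $|Q_{a'}|$ vertices of $Q_a$ have $m_{Q_{a'}}\ge1$, since the others form a clique together with $Q_{a'}$. So the number of missing pairs between $Q_a$ and $Q_{a'}$ exceeds $|Q_{a'}|$ by at least the contribution of $Q_{a'}$ to $\exc(Q_a)$, and also by at least the contribution of $Q_a$ to $\exc(Q_{a'})$. Averaging these two bounds and summing, we find that $A$ contains at least
\[
\sum_{i=1}^t\binom{s_i}{2}+\frac12\sum_a\exc(Q_a)
\]
missing pairs. The first sum is at least the number of non-edges of the Tur\'an graph, and it exceeds that number by at least $\frac12\sum_i(s_i-s)^2-t/8$.

Let $j$ be the number of indices $i$ with $s_i<s/2$. The first $\lceil s/2\rceil$ cliques exist and have size at least $t-j$. Let $Q$ be one of them with the least excess.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

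By Lemma~\ref{small} we may assume that $n>4k/3$. Let $G$ have order $n$, with $\omega(G_k)\le\tau$ and $e(G_k)\ge b(n)$, and write $\lambda=\lambda(n)$.

The plan is as follows. We set aside the vertices with few $k$-neighbours and choose a clique $Q$ of $G_k$ among the rest. Near each vertex of $Q$ we look for the path of a broom. If there is essentially one such path, we show that its vertices have almost no $k$-neighbours. If not, then either many additional vertices have been set aside or $Q$ has large excess. Each error term will be bounded by a small multiple of the loss that accompanies it. This is why $n$ need not be large compared with $k$.

Say that $\tau$ is \emph{large} if $\tau\ge\sqrt{n/k}/100$, and \emph{small} otherwise. If $\tau$ is large, then $\lambda\le100\sqrt{kn}$. Define
\[
Z=\{v:\deg(v)\le n/300\},\qquad
M=\begin{cases}\{v\notin Z:L(v)>100\lambda\}&\text{if $\tau$ is large,}\\ \emptyset&\text{if $\tau$ is small,}\end{cases}
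\]
and let $A=V\setminus(Z\cup M)$. Give each vertex a \emph{weight}: $w(v)=1$ on $Z$, $w(v)=L(v)/(8n)$ on $M$, and $w(v)=0$ on $A$.

By Lemma~\ref{broom}, $\sum_vL(v)=n^2-2e(G_k)\le4\lambda n$, so $|M|\le n/25$. We claim that $e(A)>n^2/128$, and hence $|A|>n/8$. If $M=\emptyset$, then $e(A)\ge n^2/64-n^2/300$. If $M\ne\emptyset$, then $\lambda<n/100$ and every vertex outside $A$ has $L(v)>99\lambda$, so $e(A)\ge0.48n^2-4n^2/99$. This proves the claim.

Let $t=\omega(G_k[A])$ if $\tau$ is large, and $t=\tau$ if $\tau$ is small. Then $2\le t\le\tau$. Also $kt\le2n$: for small $\tau$ this is immediate, and for large $\tau$ the vertices of a $t$-clique have disjoint balls, each of size at least $\rho+1\ge k/2$. Put
\[
s=|A|/t,\qquad S=b\bigl(|A|+c(t)\bigr)-e(A).
\]
By Tur\'an's theorem, $S\ge T_t(|A|)-e(A)\ge0$. Finally, let $\varphi(x)=\min\{nx/20,\,2nx\}$. This function is increasing and satisfies $\varphi(x+y)\ge\varphi(x)+\varphi(y)$.

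\begin{lemma}\label{basic}
We have $b(n)-e(G_k)\ge S+\varphi\bigl(w(V)-c(t)\bigr)-\deg(Z)$.
\end{lemma}

\begin{proof}
Let $n'=n-|M|=|A|+|Z|$, so that $n'-k\ge n/5$. There are $\sum_{m=n'}^{n-1}m$ pairs meeting $M$, and at least $\frac12\sum_{v\in M}(L(v)-1)$ of them are missing. By Lemma~\ref{broom}, the number of $k$-distances meeting $M$ is at most
\[
b(n)-b(n')+\sum_{v\in M}\Bigl(4\lambda-\frac{L(v)-1}{2}\Bigr)\le b(n)-b(n')-2n\,w(M).
\]
Hence
\[
b(n)-e(G_k)\ge S+b(n')-b\bigl(|A|+c(t)\bigr)+2n\,w(M)-\deg(Z).
\]
Next,
\[
b(n')-b\bigl(|A|+c(t)\bigr)\ge\varphi\bigl(|Z|-c(t)\bigr).
\]
Indeed, if $|Z|>c(t)$, then by convexity the slope of $b$ between these two points is at least $b(n')/(n'-k)\ge n/20$. If $|Z|<c(t)$, the slope is at most $|A|+c(t)\le2n$. The lemma follows, since $\varphi(x)+2ny\ge\varphi(x+y)$ for $y\ge0$.
\end{proof}

We divide $A$ into three types. A vertex $x\in A$ is \emph{heavy} if $w(B(x))\ge0.6k$. If $x$ is not heavy, it is \emph{simple} when it is narrow, and \emph{crowded} when it is not.

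\begin{lemma}\label{types}
\textup{(i)} If $x$ is simple, then $w(B(x))\ge0.4k$. Moreover, any two geodesics from $x$ to $k$-neighbours of $x$ share a vertex whose distance from $x$ lies in $(k/4,\rho]$.

\textup{(ii)} If $\tau$ is large, there are no crowded vertices.

\textup{(iii)} If $x$ is crowded and $u\in V$, then at least $Ck/2$ vertices of $A\cap B(x)$ are not $k$-neighbours of $u$.
\end{lemma}

\begin{proof}
(i) Since $x\notin Z$, it has a $k$-neighbour. Consider the $\rho$ vertices following $x$ on a geodesic to a $k$-neighbour. By Lemma~\ref{narrow}(i) their values of $\deg$ add up to at most $\varepsilon kn$, so all but $300\varepsilon k$ of them lie in $Z$. This gives the first statement. If two such geodesics had no common vertex in the stated range, we would get $w(B(x))\ge2\rho-k/4-600\varepsilon k\ge0.6k$.

(ii) Let $x\in A$ be a vertex that is not narrow. Summing Lemma~\ref{narrow}(ii) over $u$ gives $\sum_{v\in B(x)}L(v)\ge Ckn$. As $|B(x)|\le L(x)\le100\lambda$, the vertices of $A$ contribute at most $10^4\lambda^2\le10^8kn$ to this sum. All other vertices have $w(v)\ge L(v)/(8n)$, so $x$ is heavy.

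(iii) By (ii), $M=\emptyset$. Thus $B(x)$ has fewer than $0.6k$ vertices outside $A$, and we apply Lemma~\ref{narrow}(ii).
\end{proof}

Let $Q=\{x_1,\dots,x_q\}$ be any clique of $G_k[A]$ with $q\ge2$. For each $i$ fix a geodesic from $x_i$ to another vertex of $Q$, and let $P_i$ consist of the $\rho$ vertices following $x_i$ on it. If $k$ is even, add the next vertex as well to $P_1$.

Each $P_i$ lies within distance $k/2$ of $x_i$, so it avoids $B(y)$ for every $k$-neighbour $y$ of $x_i$. In particular the sets $P_i$ are disjoint, and their sizes add up to $c(q)$. Define
\[
P=\bigcup_{x_i\text{ simple}}P_i,\qquad E=w(V\setminus P),\qquad J=t-q+|\{i:x_i\text{ is crowded}\}|.
\]

\begin{lemma}\label{paths}
Let $x_i$ be simple. Every vertex has at most $\varepsilon k$ $k$-neighbours in $P_i$. A vertex that lies in $P$ or is a $k$-neighbour of $x_i$ has none.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{narrow}(i). Let $v\in P_i$, and let $h=d(x_i,v)$, so that $0<h\le k/2$.

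Suppose that $u$ is a $k$-neighbour of $x_i$. By Lemma~\ref{types}(i), a geodesic from $x_i$ to $u$ meets $P_i$ at some distance $a\in(k/4,\rho]$ from $x_i$. Since $|h-a|<a$, we get $d(v,u)\le|h-a|+k-a<k$.

Now suppose that $u\in P_l$, where $x_l$ is simple. If $l=i$, then clearly $d(v,u)<k$. Otherwise a geodesic from $x_i$ to $x_l$ meets $P_i$ at distance $a$ from $x_i$ and meets $P_l$ at distance $a'$ from $x_l$, with $a,a'\in(k/4,\rho]$. Writing $h'=d(x_l,u)$, we get
\[
d(v,u)\le|h-a|+(k-a-a')+|h'-a'|<k.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
We have $b(n)-e(G_k)\ge S+nE/200-knJ-601\deg(P)$.
\end{lemma}

\begin{proof}
The balls of the heavy vertices of $Q$ are disjoint from each other and from $P$, so there are at most $E/(0.6k)$ such vertices. Since $|P_i|\le k/2$ for all $i$, and $c(t)-c(q)\le k(t-q)/2$, it follows that
\[
c(t)\le|P|+5E/6+kJ/2 .
\]
At most $300\deg(P)/n$ vertices of $P$ lie outside $Z$, so
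\[
w(V)\ge E+|P|-300\deg(P)/n.
\]
Therefore $\varphi(w(V)-c(t))\ge nE/120-knJ-600\deg(P)$. Also $\deg(Z)\le nE/300+\deg(P)$. Now apply Lemma~\ref{basic}.
\end{proof}

It remains to choose $Q$ so that $J$ and $\deg(P)$ are small. Call $u\in A$ a \emph{stray} if $m_Q(u)=1$ and $u$ has a $k$-neighbour in $P$. Let $f$ be the number of strays.

\begin{lemma}\label{stray}
If some stray is not crowded, then $kf\le3nE$.
\end{lemma}

\begin{proof}
Let $u$ be such a stray, and let $x_i$ be the one vertex of $Q$ that is not a $k$-neighbour of $u$. Then $B(u)$ avoids $P_l$ for $l\ne i$. By Lemma~\ref{paths}, $u$ has a $k$-neighbour in $P_i$. As $P_i$ has diameter at most $\rho$, the ball $B(u)$ avoids $P_i$ too. Since $u$ is heavy or simple, $E\ge w(B(u))\ge0.4k$. Finally, $f\le n$.
\end{proof}

\begin{lemma}\label{choice}
If $\tau$ is large, then $kt\le100\lambda$. For every $\tau$, the clique $Q$ can be chosen so that $q\ge2$ and
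\[
knJ\le S/2,\qquad k\exc(Q)\le10^9S,\qquad kf\le S+3nE .
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $\tau$ is large.} We shall take a clique of size $t$. There are no crowded vertices, so $J=0$, and the bound on $f$ follows from Lemma~\ref{stray}.

We first show that $s\ge\lambda/100$. If not, then $t>12n/\lambda$. Since $t\le\tau$, this forces $\lambda=\sqrt{kn}$. Hence $t>12$ and $kt>12\lambda>1200s$. Let $t'=\lceil t/2\rceil$, so that $c(t)-c(t')\ge kt/5$. By~\eqref{turan},
\[
b\bigl(|A|+c(t)\bigr)\ge T_{t'}(|A|)+\frac{kt}{5}\cdot\frac{|A|}{2}\ge\binom{|A|}{2}-s|A|+\frac{kt|A|}{10}.
\]
Thus $S\ge ktn/100$. For any $t$-clique we have $\deg(P)\le\varepsilon ktn$ by Lemma~\ref{paths}. Lemma~\ref{key} then gives $e(G_k)<b(n)$, a contradiction.

So $s\ge\lambda/100\ge k/100$, and $kt\le100kn/\lambda\le100\lambda$. Apply Lemma~\ref{peel}. If $j=0$, the clique that it provides has size $t$ and satisfies $k\exc(Q)\le400S$. If $j\ge1$, then $S\ge(s^2-t)/8\ge10^{-5}kn$. In this event any $t$-clique will do, because
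\[
\exc(Q)\le\sum_{x\in Q}L(x)\le100\lambda t\le10^4n .
\]

\emph{Case 2: $\tau$ is small.} Now $t=\tau$, $M=\emptyset$ and $s\ge12\sqrt{kn}$. Take $Q$ and $j$ from Lemma~\ref{peel}. Then
\[
S\ge s\exc(Q)/4\ge k\exc(Q),\qquad S\ge17jkn .
\]
Lemma~\ref{basic} gives $0\ge S+n|Z|/20-2nc(t)-n|Z|/300$, so $S\le knt$ and $j\le t/17$. Consequently $q\ge2$ and $q-1\ge t/3$, whence $s(q-1)\ge n/24$.

Suppose that $Q$ has $J'$ crowded vertices. If $x_i$ is one of them, then no vertex of $B(x_i)$ is a $k$-neighbour of $x_i$. By Lemma~\ref{types}(iii), applied with $u=x_l$ for each $l\ne i$, the ball $B(x_i)$ contributes at least $(q-1)Ck/2$ to $\exc(Q)$. These balls are disjoint, so $S\ge J'Ckn/192\ge17J'kn$. Thus $knJ\le kn(j+J')\le S/2$.

It remains to bound $f$. If $j\ge1$, then $S\ge kn\ge kf$. So assume that $j=0$, and hence $q=t$. By Lemma~\ref{stray} we may also assume that every stray is crowded.

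Let $A_l$ be the set of $u\in A$ for which $x_l$ is the only vertex of $Q$ that is not a $k$-neighbour of $u$. Let $U=A\setminus\bigcup_lA_l$. Since $Q$ is a maximum clique, no $A_l$ contains a $k$-distance, and $m_Q\ge2$ on $U$. Therefore
\[
|U|\le\exc(Q),\qquad\sum_{u\in U}m_Q(u)\le2\exc(Q).
\]
Let $Y$ be the number of missing pairs between distinct sets $A_l$. By~\eqref{turan},
\[
e(A)\le T_t(|A|-|U|)-Y+\sum_{m=|A|-|U|}^{|A|-1}m\le T_t(|A|)-Y+s|U|.
\]
So $Y\le S+s\exc(Q)\le5S$.

Let $u\in A_i$ be a stray. For each $l\ne i$, Lemma~\ref{types}(iii) gives $Ck/2$ vertices of $A\cap B(u)$ that are not $k$-neighbours of $x_l$, and these lie in $A_l\cup U$. Hence $B(u)$ contains at least $(t-1)Ck/2-2\exc(Q)$ vertices of $\bigcup_{l\ne i}A_l$. Each of them forms a missing pair with $u$.

If $\exc(Q)\le(t-1)Ck/8$, it follows that $2Y\ge fCk/4$, so $S\ge kf$. Otherwise $S\ge s(t-1)Ck/32\ge kn\ge kf$.
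\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $Q$ as in Lemma~\ref{choice}. By Lemma~\ref{paths}, every vertex $u$ has at most $\varepsilon k\,m_Q(u)$ $k$-neighbours in $P$, and none if $u\in P$.

The vertices of $A$ therefore contribute at most $\varepsilon k(2\exc(Q)+f)$ to $\deg(P)$. A vertex $u\notin A\cup P$ contributes at most $\varepsilon kt\le8\varepsilon n\,w(u)$. Here we use $kt\le2n$ if $u\in Z$, and $kt\le100\lambda<L(u)$ if $u\in M$. Thus
\begin{equation}\label{degP}
\deg(P)\le\varepsilon k\bigl(2\exc(Q)+f\bigr)+8\varepsilon nE\le\varepsilon\bigl(3\cdot10^9S+11nE\bigr).
\end{equation}
Substituting this into Lemma~\ref{key}, we obtain
\[
b(n)-e(G_k)\ge S/4+nE/400 .
\]
We assumed that $e(G_k)\ge b(n)$, so $e(G_k)=b(n)$ and $S=E=0$.

It follows that $J=0$ and that $Q$ has no heavy vertex. Hence $|P|=c(t)$, and by~\eqref{degP} every vertex of $P$ is isolated in $G_k$. Since $E=0$, we have $A=V\setminus P$. Since $S=0$, we have $e(A)=T_t(|A|)$, so $G_k[A]$ is the Tur\'an graph. Thus $G$ is $k$-isomorphic to the balanced $t$-broom.
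\end{proof}

\section{Proof of Theorem~\ref{asym}}\label{proofasym}

Brooms give the lower bound. For the upper bound, fix $k\ge4$ and put
\[
\Lambda=\sum_vL(v)=n^2-2e(G_k).
\]
This is the number of ordered pairs, diagonal included, that are not at distance $k$. We may assume that $\Lambda=O(n^{3/2})$.

We use weights in the manner of the Caro--Wei bound for the independence number. If few vertices are close to $x$, then each $k$-neighbour of $x$ pays a large share for the vertices through which it reaches $x$. The main task is to show that few pairs are charged twice.

Let $K=n^{1/10}$, and now let $A=\{v:L(v)\le K\sqrt n\}$. Then $|V\setminus A|=O(n/K)$. Call a vertex \emph{rich} if it is adjacent in $G$ to at least $\sqrt n/K$ vertices of $A$. Fix one geodesic for each $k$-distance inside $A$. Call the $k$-distance \emph{good} if both vertices adjacent to the ends of this geodesic are rich.

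A vertex $y$ has at most $L(y)$ vertices at distance $k-1$, and each of these that is not rich has fewer than $\sqrt n/K$ neighbours in $A$. So at most $\Lambda\sqrt n/K$ of the $k$-distances inside $A$ fail to be good. If $g(x)$ is the number of good $k$-distances at $x$, we conclude that
\begin{equation}\label{good}
\sum_xg(x)=n^2-O(n^2/K).
\end{equation}

Say that $x,x'\in A$ are \emph{siblings} if they are adjacent in $G$ to rich vertices $a$ and $a'$, respectively, with $d(a,a')\le2\rho-2$. We allow $x=x'$ and $a=a'$. Siblings are at distance less than $k$. Let $\sigma(x)$ be the number of siblings of $x$. If $g(x)>0$, then $\sigma(x)\ge\sqrt n/K$.

For each ordered good pair $(y,x)$ and each $1\le j\le\rho$, let $v$ be the vertex at distance $j$ from $x$ on the chosen geodesic, and charge $1/\sigma(x)$ to $(y,v)$. Let $\mu(y,v)$ be the total charge on $(y,v)$. The pair $(y,v)$ determines $j$, and every $x$ contributing to it has a rich neighbour at distance $j-1$ from $v$. So any two contributors are siblings, and $\mu(y,v)\le1$. Also
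\[
\sum_{y,v}\mu(y,v)=\rho\sum_{x:\,g(x)>0}\frac{g(x)}{\sigma(x)}.
\]
Call $(y,v)$ a \emph{clash} if $\mu(y,v)>0$ and, in addition, $v$ is a sibling of $y$ or $\mu(v,y)>0$.

\begin{lemma}\label{clash}
For each $y\in A$, the total charge on clashes $(y,v)$ is $O(K^4\log n)$.
\end{lemma}

\begin{proof}
If $(y,v)$ is a clash, then $v$ has a rich neighbour $a_v$ with $d(a_v,y)\le k-2$. For siblings this holds because $2\rho-1\le k-2$. If $\mu(v,y)>0$, then $y$ is an internal vertex of the geodesic of a good pair at $v$, and we take the neighbour of $v$ on that geodesic.

The neighbours of $a_v$ in $A$ lie in $B_{k-1}(y)$, which has at most $K\sqrt n$ vertices. They therefore make up a proportion at least $K^{-2}$ of this ball. Choosing vertices greedily, we find a set $R\subseteq A$ of size at most $K^2\ln n+1$ that contains a neighbour of every $a_v$.

Any $x$ contributing to a clash $(y,v)$ is within distance $\rho+2$ of $R$. Since $k\ge4$, we have $\rho+2\le k-1$. So there are at most $|R|K\sqrt n$ such vertices $x$, and each contributes at most $\rho K/\sqrt n$.
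\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Delete the charges on all clashes. For any ordered pair $(y,v)$, at most one of the following now holds: $y$ and $v$ are siblings; $(y,v)$ is charged; $(v,y)$ is charged. Each of them implies that $d(y,v)<k$. Hence, by Lemma~\ref{clash},
\[
\Lambda\ge\sum_{x:\,g(x)>0}\Bigl(\sigma(x)+\frac{2\rho\,g(x)}{\sigma(x)}\Bigr)-O(nK^4\log n).
\]
Each summand is at least $2\sqrt{2\rho\,g(x)}\ge2\sqrt{2\rho/n}\;g(x)$. By~\eqref{good},
\[
\Lambda\ge2\sqrt{2\rho}\;n^{3/2}-O(n^{7/5}\log n),
\]
as required.
\end{proof}

\section{Proof of Theorem~\ref{three}}\label{proofthree}

Lemma~\ref{clash} used the inequality $\rho+2\le k-1$, which is false for $k=3$. The following graph takes advantage of this.

Let $t=\lfloor3^{-1/4}\sqrt n\rfloor$, and partition $\{1,\dots,t\}$ into \emph{levels} $I_1,I_2,\dots$, whose sizes we choose at the end. Write $i\prec l$ if the level of $i$ comes strictly before that of $l$. Let $u_i$, $m_i$ and $o_i$ be the numbers of indices in earlier levels than $i$, in the same level, and in later levels. Thus $u_i+m_i+o_i=t$.

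Take vertices $z,h_1,\dots,h_t$, and split the other $n-t-1$ vertices as evenly as possible into classes $V_1,\dots,V_t$. Each class has more than $t$ vertices. In $V_i$, label one vertex $v_{il}$ for each $l$ with $i\prec l$, and let $F_i$ be the set of unlabelled vertices. The edges of $G$ are as follows.
\begin{itemize}
\item Join $h_i$ to $z$, to all of $F_i$, and to every other $h_j$ with $j$ in the level of $i$.
\item Join $v_{il}$ to $h_l$ and to all other vertices of $V_i$.
\end{itemize}

\begin{lemma}\label{list}
Every pair of vertices is at distance $3$, except possibly for:
\begin{enumerate}
\item[\textup{(a)}] pairs inside a class;
\item[\textup{(b)}] $v_{il}$ and a vertex of $F_l$;
\item[\textup{(c)}] $v_{il}$ and $v_{jl}$;
\item[\textup{(d)}] $h_j$ and a vertex of $F_i$, where $j\not\prec i$;
\item[\textup{(e)}] $h_j$ and $v_{il}$, where $i\prec j$ or $i=j$;
\item[\textup{(f)}] pairs containing $z$, and pairs $h_i,h_j$.
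\end{enumerate}
\end{lemma}

\begin{proof}
The definition shows that the two vertices of an unlisted pair are not adjacent and have no common neighbour. So it suffices to find a path of length $3$ between them. Every vertex of a class is adjacent to some $h_l$, so it is reached from $h_j$ through $z$ and $h_l$.

Now let $i\ne j$, $x\in F_i$ and $y\in F_j$.
\begin{itemize}
\item If $i$ and $j$ share a level, use the path $x\,h_i\,h_j\,y$. If $i\prec j$, use $x\,v_{ij}\,h_j\,y$.
\item For $v_{il}$ and $y$ with $l\ne j$, use $v_{il}\,v_{ij}\,h_j\,y$ if $i\prec j$. Otherwise $j\prec l$, and we use $v_{il}\,h_l\,v_{jl}\,y$.
\item For $v_{il}$ and $v_{jr}$ with $l\ne r$, we may assume that $j\not\prec i$. Then $i\prec r$, and we use $v_{il}\,v_{ir}\,h_r\,v_{jr}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
We count the listed pairs as ordered pairs, with errors $O(n)$. Type (a) gives $n^2/t$, type (c) gives $\sum_iu_i^2$, and type (e) gives $2\sum_io_i^2$. Type (f) is absorbed in the error. Types (b) and (d) together give
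\[
2\sum_i|F_i|\bigl(u_i+(t-u_i)\bigr)=2tn-2t\sum_io_i+O(n).
\]
Counting triples $(i,j,l)$ with $i\prec l$ and $j\prec l$ shows that $\sum_iu_i^2=\sum_io_i(2u_i+m_i)$. Since $t=u_i+m_i+o_i$, we obtain
\[
n^2-2e(G_3)\le\frac{n^2}{t}+2tn-\sum_io_im_i+O(n).
\]

Let $\alpha=(\sqrt3-1)/2$. Take $|I_p|=\lfloor(1-\alpha)\alpha^{p-1}t\rfloor$ for as long as this is positive, and put the remaining $O(\log n)$ indices in a last level. Then
\[
\sum_io_im_i=\frac{\alpha(1-\alpha)^2}{1-\alpha^3}\,t^3+O(n\log n)=\Bigl(\frac{2}{\sqrt3}-1\Bigr)t^3+O(n\log n).
\]
Substituting the value of $t$ gives
\[
n^2-2e(G_3)\le\frac43\bigl(3^{1/4}+3^{-1/4}\bigr)n^{3/2}+O(n\log n).\qedhere
\]
\end{proof}

\section{Discussion}\label{disc}

Theorems~\ref{main} and~\ref{asym} together show that, as $n\to\infty$, brooms asymptotically minimise the number of missing pairs, uniformly over all $4\le k<n$. Our value of $k_0$ is enormous, because Lemma~\ref{narrow} gains only a logarithmic factor. It would be interesting to know whether the inequality of Theorem~\ref{main} holds for all $n>k\ge4$. The $7$-cycle, pointed out in~\cite{TU}, shows that it fails for $k=3$ already when $\tau=2$.

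For $k=3$, the quantity $e(G_3)$ is known in chemical graph theory as the Wiener polarity index; see~\cite{II}. The part of Section~\ref{proofasym} preceding Lemma~\ref{clash} remains valid for $k=3$, and it gives $\Lambda\ge\sum\sigma(x)$ and $\Lambda\ge\sum g(x)/\sigma(x)$. By the Cauchy--Schwarz inequality, $\Lambda\ge(1-o(1))n^{3/2}$. So the maximum of $e(G_3)$ is $n^2/2-\Theta(n^{3/2})$, with a coefficient asymptotically between $1/2$ and $1.384$.

We suspect that Theorem~\ref{three} gives the correct coefficient. Up to lower-order terms, the saving $\sum_io_im_i$ is twice the number of induced three-vertex stars directed towards their centre in the digraph $\prec$. Our level sizes are those of the iterated construction that maximises the density of such stars, due to Falgas-Ravry and Vaughan~\cite{FRV} and extended to larger stars by Huang~\cite{Huang}.

\end{document}
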